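\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathscr{P}_2(\mathbb{R}^d)}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The bandwidth threshold for the local limit of SVGD]{The sharp bandwidth threshold for the local limit of Stein Variational Gradient Descent}
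\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Stein Variational Gradient Descent (SVGD) with $N$ independently initialized particles in $\R^d$ and a kernel of bandwidth $\sigma_N\to0$. For a class of kernels containing the Gaussian, and for dissipative potentials with bounded Hessian, we prove that the particles converge to the local gradient flow with quadratic mobility, for all initial densities of finite relative entropy, if and only if $N\sigma_N^d\to\infty$. In this class, the result settles a conjecture of Lu, Lu and Nolen. If the initial density is bounded by a multiple of the target and $d\ge2$, the $2$-Wasserstein error is at most of order $\sigma_N+(N\sigma_N^d)^{-1/2}$, up to a logarithm. No smoothness or positivity of the solution is required. For the mean-field equation, we strengthen the subsequential limit of Carrillo, Skrzeczkowski and Warnett to full convergence, uniform in time, with a rate on bounded intervals. We also show that the local equation has a unique solution, which converges to the target.
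\end{abstract}

\maketitle

\section{Introduction}

Stein Variational Gradient Descent (SVGD) \cite{LW} samples from a density $\rho_\infty\propto e^{-V}$ on $\R^d$ by moving $N$ interacting particles deterministically. For a kernel $k=\omega*\omega$ rescaled to bandwidth $\sigma$, that is $k_\sigma(z)=\sigma^{-d}k(z/\sigma)$, the algorithm reads in continuous time
\begin{equation}\label{eq:particles}
\dot X^i_t=v_\sigma[\mu^N_t](X^i_t),\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad v_\sigma[\mu]=-\nabla k_\sigma*\mu-k_\sigma*(\mu\nabla V).
\end{equation}
When $N\to\infty$ with $\sigma$ fixed, the particles are described by the mean-field equation
\begin{equation}\label{eq:mf}
\partial_t\mu+\dv(\mu\,v_\sigma[\mu])=0,
\end{equation}
as shown by Lu, Lu and Nolen \cite{LLN}. Along \eqref{eq:mf}, the relative entropy $\KL(\mu\,\|\,\rho_\infty)$ is dissipated at the rate
\[
\D^2_\sigma(\mu):=\|\omega_\sigma*(\nabla\mu+\mu\nabla V)\|_{L^2}^2.
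\]
For a fixed kernel there is by now a quantitative theory, see \cite{BBG,BBK,CCCF,TdH}.

This paper concerns a bandwidth that shrinks as the number of particles grows. It was conjectured in \cite[Equation 9]{LLN} that \eqref{eq:particles} then approaches the local equation
\begin{equation}\label{eq:local}
\partial_t\varrho=\dv\big(\varrho^2\,\nabla(\log\varrho+V)\big)=\tfrac12\Delta\varrho^2+\dv(\varrho^2\nabla V).
\end{equation}
The closest earlier result is due to Carrillo, Skrzeczkowski and Warnett \cite{CSW}. They proved that solutions of \eqref{eq:mf} with finite entropy converge to a solution of \eqref{eq:local} along a subsequence $\sigma\to0$, on bounded time intervals and without a rate. They left open both the joint limit from the particles and the convergence of solutions of \eqref{eq:local} to $\rho_\infty$. A Dobrushin estimate reaches only logarithmically small bandwidths, since its constant is exponential in a power of $1/\sigma$.

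We answer both questions. We show that the joint limit holds exactly when $N\sigma^d\to\infty$. For $\sigma=N^{-s}$ this is the range $0<s<1/d$. We also obtain rates, and we prove that the mean-field solutions converge uniformly in time.

Related limits are known for the porous medium equation. Oelschl\"ager \cite{Oel} treated deterministic particles with $N\sigma^d\to\infty$ when the limit is smooth and positive. Kim and Park \cite{KP} recently covered this regime for general exponents and an external drift. Their modulated free energy gives rates for regular solutions, and they reach nonsmooth solutions through a vanishing noise and prepared data. Wasserstein rates for the nonlocal equation were proved in \cite{CEFS,CGS} for $d=1$, and by Amassad and Zhou \cite{AZ} in any dimension through a commutator estimate for the transport map. These results do not apply to SVGD, where the drift $k_\sigma*(\mu\nabla V)$ is itself a concentrating interaction.

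The proof rests on three ideas. The first is to apply the joint entropy identity of Banerjee, Balasubramanian and Ghosal \cite{BBG} to the kernel $k_\sigma$. It bounds the dissipation of the particles by $C+C(N\sigma^{d+2})^{-1}$. This may diverge, so the compactness method of \cite{CSW} is not available, but we will only need $\sigma^2\D_\sigma^2$ to be small. The same balance of powers appears in \cite{KP}.

The second is to write the repulsive force as the divergence of the Irving--Kirkwood stress tensor \cite{IK}, which is positive semidefinite. We show in Lemma \ref{lem:comm} that it is pointwise close to the local pressure, with an error measured by a function of $L^2$ norm at most $C\sigma(1+\D_\sigma)$. We pair the tensor with the derivative of a Brenier map. Where the error is small, the determinant inequality behind displacement convexity \cite{McC,Otto} has enough coercivity to absorb both the error and the nonlinear drift. Where it is large, positivity suffices.

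The third is to measure the distance from the particles to the set of probability measures lying above a bounded solution of smaller mass. This is a partial transport problem in the sense of \cite{CM}. It yields an approximate comparison principle for SVGD, which lets us treat unbounded data and long times.

Section \ref{sec:main} states the results. Section \ref{sec:unif} contains the bounds on the dissipation and Section \ref{sec:comm} the analysis of the stress tensor. We study \eqref{eq:local} in Section \ref{sec:local}, prove the stability estimate in Section \ref{sec:wass} and deduce the theorems in Section \ref{sec:proofs}. The appendices give examples of kernels and the facts from optimal transport that we use.

\section{Main results}\label{sec:main}

We begin with the hypotheses of \cite[Assumption 2.3]{CSW}, in which the integrability of $e^{-V}$ is implicit. We write $\jp x=(1+|x|^2)^{1/2}$.

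\begin{Ass}\label{ass:A}
There are $p_0>1$ and an integer $m_0>d/2$ with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $k=\omega*\omega$, where $\omega\ge0$ is radial, $\int\omega=1$ and $\jp x^{\max\{m_0,\,p_0/(p_0-1)\}}\omega\in L^1\cap L^2$.
\item\label{A2} $V\in C^2(\R^d)$ is nonnegative and tends to infinity at infinity, and $e^{-V}\in L^1$. For all $x,y$, all $\theta\in[0,1]$ and all $c>0$,
\begin{gather*}
|\nabla V|^{p_0}\le C(1+V),\qquad |\nabla^2V(\theta x+(1-\theta)y)|^{p_0}\le C(1+V(x)+V(y)),\\
\sup_{|y|\le c\jp x}\jp x\,(|\nabla V(y)|+|\nabla^2V(y)|)\le C_c(1+V(x)).
\end{gather*}
\item\label{A3} $\varrho_0$ is a probability density with $\int\varrho_0(|\log\varrho_0|+V)<\infty$.
\end{enumerate}
\end{Ass}

A \emph{weak solution} of \eqref{eq:local} is a narrowly continuous curve $(\varrho_t)_{t\ge0}$ of nonnegative integrable functions of constant mass, which belongs to $L^2(0,T;H^1(B_R))$ for all $T,R$ and solves \eqref{eq:local} in distributions. The mass is one unless stated otherwise. The result that we improve is the following.

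\begin{thm}[{\cite[Theorems 2.9 and B.1]{CSW}}]\label{thm:CSW}
Under Assumption \ref{ass:A}, equation \eqref{eq:mf} has weak solutions $\varrho^\sigma$ with datum $\varrho_0$. Every sequence $\sigma\to0$ has a subsequence along which $\varrho^\sigma_t\rightharpoonup\varrho_t$ narrowly for all $t\ge0$, where $\varrho$ is a weak solution of \eqref{eq:local} and
\begin{equation}\label{eq:edi}
\KL(\varrho_t\,\|\,\rho_\infty)+\int_0^t\|\nabla\varrho_s+\varrho_s\nabla V\|_{L^2}^2\dd s\le\KL(\varrho_0\,\|\,\rho_\infty).
\end{equation}
\end{thm}

Our first theorem has the same hypotheses.

\begin{thm}\label{thm:local}
Let Assumption \ref{ass:A} hold. Any two weak solutions of \eqref{eq:local} satisfy $\|\varrho_t-\tilde\varrho_t\|_{L^1}\le\|\varrho_0-\tilde\varrho_0\|_{L^1}$. In particular, the solution $\varrho$ with datum $\varrho_0$ is unique, and the whole family $\varrho^\sigma$ converges to it. Moreover, $\KL(\varrho_t\,\|\,\rho_\infty)\to0$ as $t\to\infty$.
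\end{thm}

For the particles and for the rates we assume more about the kernel and the potential.

\begin{Ass}\label{ass:B}
In addition to Assumption \ref{ass:A}, the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $k$ is radially nonincreasing, $\hat\omega$ is smooth and positive, and for all multiindices $\gamma,\gamma'$
\[
\sup_{|\zeta|\le1}\big\|\jp\xi\;\partial^\gamma\hat k(\xi+\zeta)\;\partial^{\gamma'}(1/\hat\omega)(\xi)\big\|_{L^2_\xi}<\infty.
\]
\item\label{B2} $|\nabla^2V|\le L$ and $x\cdot\nabla V(x)\ge\alpha|x|^2-\beta$ for some $L,\alpha,\beta>0$.
\end{enumerate}
\end{Ass}

\begin{rem}
Gaussian kernels and all Mat\'ern kernels of class $C^2$ are admissible, see Appendix \ref{app:kernels}. Condition \ref{B2} does not require convexity. After adding a constant to $V$, it implies \ref{A2} with $p_0=2$.
\end{rem}

From now on, the initial positions in \eqref{eq:particles} are independent with law $\varrho_0$. The next theorem is our main result.

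\begin{thm}\label{thm:particles}
Let Assumption \ref{ass:B} hold and let $\sigma=\sigma_N\to0$.
\begin{enumerate}[label=(\roman*)]
\item If $N\sigma_N^d\to\infty$, then for every $T>0$
\begin{equation}\label{eq:conv}
\lim_{N\to\infty}\E\sup_{t\le T}W_1(\mu^N_t,\varrho_t)=0.
\end{equation}
\item If $\liminf_N N\sigma_N^d<\infty$, then \eqref{eq:conv} fails for some $T$ and some bounded, compactly supported $\varrho_0$.
\item Suppose that $\varrho_0\le M\rho_\infty$, and let $\varepsilon^2:=\sigma^2+(N\sigma^d)^{-1}\le\frac14$. Then, with $C$ independent of $N$ and $\sigma$,
\[
\E\sup_{t\le T}W_2^2(\mu^N_t,\varrho_t)\le C\big(\varepsilon^2|\log\varepsilon|+N^{-1/2}\one_{\{d=1\}}\big).
\]
The logarithm can be dropped if $\varrho_0$ has compact support.
\end{enumerate}
\end{thm}

For $d\ge2$, the choice $\sigma=N^{-1/(d+2)}$ thus gives an error of order at most $N^{-1/(d+2)}\sqrt{\log N}$. For the mean-field equation we obtain the following.

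\begin{thm}\label{thm:mf}
Let Assumption \ref{ass:B} hold. Then
\[
\lim_{\sigma\to0}\ \sup_{t\ge0}W_1(\varrho^\sigma_t,\varrho_t)=0.
\]
If $\varrho_0\le M\rho_\infty$ and $\sigma\le\frac12$, then $\sup_{t\le T}W_2(\varrho^\sigma_t,\varrho_t)\le C\sigma|\log\sigma|^{1/2}$, with $C$ independent of $\sigma$. The logarithm can be dropped if $\varrho_0$ has compact support.
\end{thm}

\begin{rem}
The threshold in Theorem \ref{thm:particles} is sharp, but we do not claim that the rates are optimal. The weighted kernels that are also studied in \cite{CSW} are not treated here.
\end{rem}

\subsection{Notation}
We write $M_2(\mu)=\int|x|^2\dd\mu$, and $\PP$ for the probability measures with $M_2<\infty$. The distances $W_1$ and $W_2$ are also used for pairs of measures of equal mass. For a kernel $h$ we set $h_\sigma=\sigma^{-d}h(\cdot/\sigma)$, always with $\sigma\in(0,1)$, and $\hat h(\xi)=\int e^{-i\xi\cdot x}h\dd x$. For matrices, $|A|$ is the operator norm and $A:B=\tr(A^{\top}B)$. A \emph{solution} of \eqref{eq:mf} is a narrowly continuous curve in $\PP$ with locally bounded second moments that solves \eqref{eq:mf} in distributions. Under Assumption \ref{ass:B}, both $\mu^N$ and $\varrho^\sigma$ are solutions. Constants $C,c>0$ may change from line to line and never depend on $N$, $\sigma$ or the solution of \eqref{eq:mf}.

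\section{Uniform estimates}\label{sec:unif}

Assumption \ref{ass:B} is in force in Sections \ref{sec:unif}, \ref{sec:comm} and \ref{sec:wass}. We first record some of its consequences. By \ref{B2}, we have $|\nabla V|\le C\jp x$ and $\rho_\infty\le Ce^{-c|x|^2}$. The variational formula for the entropy then gives
\begin{equation}\label{eq:moment}
M_2(\mu)\le C\big(1+\KL(\mu\,\|\,\rho_\infty)\big).
\end{equation}
By \ref{B1}, both $\jp\xi\hat\omega$ and $\jp\xi\partial^\gamma\hat k/\hat\omega$ are in $L^2$. Hence $\omega\in H^1$, and $\jp\xi^2\partial^\gamma\hat k\in L^1$ for all $\gamma$. It follows that $k\in C^2$, and that $k$, $\nabla k$ and $\nabla^2k$ decay faster than any power.

We fix $n=d+1$ and $\Gamma(x)=\jp x^{-2n}$. Since $\omega\ge0$ has unit mass, $\Gamma\le C\,\omega*\Gamma\le C\,\omega*\omega*\Gamma$. Therefore, for $\mu\in\PP$ and $p:=\omega_\sigma*\mu$,
\begin{equation}\label{eq:Gamma}
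\iint\Gamma_\sigma(x-y)\dd\mu(x)\dd\mu(y)\le C\int p\,(\Gamma_\sigma*p)\le C\|p\|_{L^2}^2.
\end{equation}

\begin{lem}[Coercivity of the dissipation]\label{lem:coercive}
For all $\mu\in\PP$ we have $\|p\|_{H^1}^2\le C(1+\D_\sigma^2(\mu))$.
\end{lem}

\begin{proof}
We expand the square and symmetrize the cross term:
\begin{equation}\label{eq:expand}
\D_\sigma^2(\mu)=\|\nabla p\|_{L^2}^2+\|\omega_\sigma*(\mu\nabla V)\|_{L^2}^2+\iint\nabla k_\sigma(x-y)\cdot(\nabla V(x)-\nabla V(y))\dd\mu\dd\mu.
\end{equation}
As $|z||\nabla k_\sigma(z)|\le C\Gamma_\sigma(z)$, estimate \eqref{eq:Gamma} yields $\|\nabla p\|_{L^2}^2\le\D_\sigma^2(\mu)+C\|p\|_{L^2}^2$. Since $\|p\|_{L^1}=1$, Nash's inequality gives $\|p\|_{L^2}^2\le\delta\|\nabla p\|_{L^2}^2+C_\delta$ for all $\delta>0$. We conclude by taking $\delta$ small.
\end{proof}

The particle case of the next lemma is the computation of \cite{BBG}, with the dependence on $\sigma$ made explicit.

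\begin{lem}[Bounds on the dissipation]\label{lem:diss}
For all $T>0$,
\[
\int_0^T\D_\sigma^2(\varrho^\sigma_t)\dd t\le\KL(\varrho_0\,\|\,\rho_\infty),\qquad
\E\int_0^T\D_\sigma^2(\mu^N_t)\dd t\le\KL(\varrho_0\,\|\,\rho_\infty)+\frac{CT}{N\sigma^{d+2}}.
\]
\end{lem}

\begin{proof}
Let $u$ be a continuous vector field on a Euclidean space, $C^1$ in space and of at most linear growth, with flow $Y_t$. Let $e^{-U}$ be a $C^1$ probability density, let $\KL(f_0\,\|\,e^{-U})<\infty$, and set $f_t=(Y_t)_\#f_0$. By Liouville's formula, $f_0$-almost everywhere,
\[
\log(f_Te^U)(Y_T)=\log(f_0e^U)-\int_0^T(\dv u-\nabla U\cdot u)(t,Y_t)\dd t.
\]
Suppose that the last integrand is integrable or bounded below. Integrating against $f_0$ and using $\KL(f_T\,\|\,e^{-U})\ge0$, we find
\begin{equation}\label{eq:liouville}
\int_0^T\!\!\int(\dv u-\nabla U\cdot u)\dd f_t\dd t\le\KL(f_0\,\|\,e^{-U}).
\end{equation}
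Comparing term by term with \eqref{eq:expand}, we also have
\begin{equation}\label{eq:stein}
\int(\dv v_\sigma[\mu]-\nabla V\cdot v_\sigma[\mu])\dd\mu=\D_\sigma^2(\mu)\qquad\text{for all }\mu\in\PP.
\end{equation}

On $[0,T]$, the field $v_\sigma[\varrho^\sigma_t]$ and its gradient are bounded and continuous. Hence $\varrho^\sigma$ is transported by its flow \cite[Section 8.1]{AGS}, and the first bound follows.

For the second, take $u_i(\mathbf x)=v_\sigma[\mu_{\mathbf x}](x_i)$ on $(\R^d)^N$, where $\mu_{\mathbf x}=\frac1N\sum_j\delta_{x_j}$, and take $e^{-U}=\rho_\infty^{\otimes N}$ and $f_0=\varrho_0^{\otimes N}$. Differentiating $u_i$ in $x_i$ also acts on the atom of $\mu_{\mathbf x}$ at $x_i$. Since $\nabla k(0)=0$, identity \eqref{eq:stein} gives
\begin{align*}
\dv u-\nabla U\cdot u&=N\D_\sigma^2(\mu_{\mathbf x})+\Delta k_\sigma(0)-k_\sigma(0)\int\Delta V\dd\mu_{\mathbf x}\\
&\ge N\D_\sigma^2(\mu_{\mathbf x})-C\sigma^{-d-2}.
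\end{align*}
We insert this in \eqref{eq:liouville} and divide by $N$.
\end{proof}

\section{Commutator arguments}\label{sec:comm}

Fix a Schwartz function $\eta>0$ of unit mass with $\hat\eta$ supported in $B_1$. For instance, convolve $|\hat\varphi|^2$, where $0\ne\varphi\in C_c^\infty(B_{1/2})$, with a Gaussian and normalize. Let $H(z)=-z\otimes\nabla k(z)$. Since $k$ is radially nonincreasing, $H$ is symmetric and positive semidefinite, and integration by parts gives $\int H=\Id$. For $\mu\in\PP$ we define $m=\eta_\sigma*\mu$ and
\begin{align*}
\Pi(x)&=\frac12\int_0^1\!\!\iint H_\sigma(y-y')\,\eta_\sigma\big(x-y+s(y-y')\big)\dd\mu(y)\dd\mu(y')\dd s,\\
b(x)&=\iint\eta_\sigma(x-y)\,k_\sigma(y-y')\,\nabla V(y')\dd\mu(y)\dd\mu(y'),\\
q_j(x)&=\iint\eta_\sigma(x-y)\,k_\sigma(y-y')\,|x-y'|^j\dd\mu(y)\dd\mu(y'),\qquad j=0,1,2.
\end{align*}
The tensor $\Pi$ is positive semidefinite and belongs to $W^{1,1}(\R^d)$. Carrying out the integral in $s$ and using that $\nabla k$ is odd, we obtain
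\begin{align*}
\dv\Pi(x)&=\frac12\iint\big(\eta_\sigma(x-y)-\eta_\sigma(x-y')\big)\nabla k_\sigma(y-y')\dd\mu\dd\mu\\
&=\eta_\sigma*(\mu\,\nabla k_\sigma*\mu)(x).
\end{align*}
Thus every solution of \eqref{eq:mf} satisfies
\begin{equation}\label{eq:m}
\partial_tm=\dv(\dv\Pi+b).
\end{equation}
For fixed $\sigma$, the ratios $|\dv\Pi|/m$ and $|b|/m$ are bounded locally in time. Also $\hat m(\xi)=(\hat\eta/\hat\omega)(\sigma\xi)\,\hat p(\xi)$, where $\hat\eta/\hat\omega\in C_c^\infty$ equals one at the origin. Consequently,
\begin{equation}\label{eq:mp}
\|m\|_{H^1}\le C\|p\|_{H^1},\qquad\|m-p\|_{L^2}\le C\sigma\|\nabla p\|_{L^2}.
\end{equation}
We will also use the elementary bound $W_2(m,\mu)\le C\sigma$.

\begin{lem}[Pointwise commutator estimate]\label{lem:comm}
There is $C_1\ge1$ with the following property. For every $\mu\in\PP$ there is a function $G\ge0$ such that $\|G\|_{L^2}^2\le C_1\sigma^2(1+\D_\sigma^2(\mu))$ and, at every point,
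\[
\big|\Pi-\tfrac12m^2\,\Id\big|+|q_0-m^2|\le C_1(mG+G^2),\qquad q_j\le C_1\sigma^j(m+G)^2.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:coercive}, it is enough to obtain the pointwise bounds with $\|G\|_{L^2}\le C\sigma\|\nabla p\|_{L^2}$. This statement is invariant under dilations, so we take $\sigma=1$.

\step{Step 1: Linear expressions.} We set
\[
G(x)^2=\int\jp w^{-2n}\,|p(x-w)-m(x)|^2\dd w.
\]
By \eqref{eq:mp}, we have $\|p(\cdot-w)-m\|_{L^2}\le C\jp w\|\nabla p\|_{L^2}$. Since $2n-2>d$, it follows that $\|G\|_{L^2}\le C\|\nabla p\|_{L^2}$.

Let $\mathcal X$ be the space of functions $f=\omega*g$ with finite norm $\|f\|_{\mathcal X}:=\|\jp\cdot^ng\|_{L^2}$. This norm is equivalent to $\|\hat f/\hat\omega\|_{H^n}$. We have $f*\mu=g*p$ and $\int f=\int g$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:linear}
\Big|f*\mu(x)-m(x)\int f\Big|\le\|f\|_{\mathcal X}\,G(x).
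\end{equation}
Since $\Gamma\le C\,\omega*\Gamma$ and $\omega*\Gamma\in\mathcal X$, we deduce
\begin{equation}\label{eq:Gammamu}
\Gamma*\mu\le C(m+G).
\end{equation}
The decay of $\eta$ and $k$ gives $\eta(u)\,k(u'-u)\jp{u'}^2\le C\,\Gamma(u)\Gamma(u')$. Hence $q_j\le C(\Gamma*\mu)^2\le C(m+G)^2$.

\step{Step 2: A family of kernels in $\mathcal X$.} Let $h$ be either $k$ or an entry of $H$, and let $s\in[0,1]$. For $u\in\R^d$ define
\[
\psi_u(z)=h(z)\,\eta(u+sz),\qquad f_u=\psi_u(\cdot-u),\qquad\bar f(u)=\int\psi_u.
\]
The Fourier transform of $z^\gamma e^{i\zeta\cdot z}h(z)$ is $i^{|\gamma|}\partial^\gamma\hat h(\xi-\zeta)$, and $\hat H_{jl}=\partial_j(\xi_l\hat k)$. By \ref{B1} and the Leibniz rule, for each $\gamma$ these functions are bounded in $\mathcal X$ uniformly in $|\zeta|\le1$. Fourier inversion and integration by parts give
\[
u^\gamma\psi_u(z)=(2\pi)^{-d}\int_{B_1}e^{i\zeta\cdot u}\,(i\partial_\zeta)^\gamma\big[\hat\eta(\zeta)e^{is\zeta\cdot z}\big]\,h(z)\dd\zeta.
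\]
Therefore $\|\psi_u\|_{\mathcal X}\le C\jp u^{-3n}$. Translation by $u$ has norm at most $C\jp u^n$ on $\mathcal X$, so $\|f_u\|_{\mathcal X}\le C\,\Gamma(u)$. The Fourier transform of $\bar f$ is $\hat\eta(\xi)\hat h(-s\xi)$, which is smooth and supported in $B_1$. Hence $\|\bar f\|_{\mathcal X}\le C$ and $\int\bar f=\int h$. All these bounds are uniform in $s$.

\step{Step 3: Quadratic expressions.} Consider
\[
J(x):=\iint h(y-y')\,\eta\big(x-y+s(y-y')\big)\dd\mu(y')\dd\mu(y)=\int(f_{x-y}*\mu)(x)\dd\mu(y).
\]
We apply \eqref{eq:linear} to $f_{x-y}$ and integrate against $\mu\ge0$. This gives $|J-m\,(\bar f*\mu)|\le CG\,(\Gamma*\mu)$. By \eqref{eq:linear} for $\bar f$ and by \eqref{eq:Gammamu}, we get $|J-m^2\int h|\le C(mG+G^2)$. The choice $h=k$, $s=0$ gives the claim for $q_0$. Taking $h=H_{jl}$ and integrating in $s$ gives the claim for $\Pi$.
\end{proof}

\section{Estimates for the local equation}\label{sec:local}

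The $L^1$ theory of the porous medium equation is classical \cite{Vaz}. Our solutions are only locally in $L^2_tH^1_x$, so we justify Kato's inequality through a commutator of the type used in \cite{CET}. We say that $\varrho\ge0$ is a \emph{local solution with source} $f\in L^1_{\rm loc}([0,T]\times\R^d)$ if $t\mapsto\varrho_t\in L^1_{\rm loc}$ is continuous in distributions, $\varrho\in L^2(0,T;H^1(B_R))$ for all $R$, and \eqref{eq:local} holds with $f$ added to the right-hand side.

\begin{lem}[Comparison]\label{lem:kato}
Let \ref{A2} hold. Let $\varrho\le M\rho_\infty$ be a local solution with source zero. Let $\tilde\varrho$ be a local solution with a source $f$ such that $f\ge0$ a.e.\ on $\{\tilde\varrho\le\varrho\}$. Then $t\mapsto\int(\varrho_t-\tilde\varrho_t)_+$ is nonincreasing.
\end{lem}

\begin{proof}
\step{Step 1: Mollification.} In this proof, the subscript $\delta$ denotes convolution in space with a standard mollifier $\phi_\delta$ supported in $B_\delta$. We claim that every $u\in L^2_tH^1_{\rm loc}$ satisfies
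\begin{equation}\label{eq:CET}
\tfrac12\Delta\big[(u^2)_\delta-(u_\delta)^2\big]+\dv\big[(u^2\nabla V)_\delta-(u_\delta)^2\nabla V\big]\to0\quad\text{in }L^1_tL^1_{\rm loc}.
\end{equation}
Both terms in the second bracket converge to $u^2\nabla V$ in $L^1_tW^{1,1}_{\rm loc}$. The first bracket equals
\[
\frac12\iint\phi_\delta(x-y)\,\phi_\delta(x-y')\,(u(y)-u(y'))^2\dd y\dd y'.
\]
Two derivatives in $x$ cost a factor $\delta^{-2}$, and each difference of $u$ gains a factor $\delta$ in $L^2$. So the Laplacian of this expression comes from a bilinear map $H^1(B_{R+3})^2\to L^1(B_R)$ that is bounded uniformly in $\delta\le1$. It tends to zero for smooth $u$, and hence for all $u\in H^1_{\rm loc}$. Dominated convergence in time proves \eqref{eq:CET}.

\step{Step 2: Kato's inequality.} Let $g=(\varrho_\delta)^2-(\tilde\varrho_\delta)^2$, which has the sign of $\varrho_\delta-\tilde\varrho_\delta$. By Step 1,
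\[
\partial_t(\varrho_\delta-\tilde\varrho_\delta)=\tfrac12\Delta g+\dv(g\nabla V)-f+e^\delta,\qquad e^\delta\to0\text{ in }L^1_tL^1_{\rm loc}.
\]
We multiply by $\one_{\{g>0\}}$ and use $\one_{\{g>0\}}\Delta g\le\Delta g_+$ to get
\[
\partial_t(\varrho_\delta-\tilde\varrho_\delta)_+\le\tfrac12\Delta g_++\dv(g_+\nabla V)+\one_{\{g>0\}}f_-+|e^\delta|.
\]
Almost everywhere on $\{f<0\}$ we have $\varrho<\tilde\varrho$, so $\one_{\{g>0\}}f_-\to0$ by dominated convergence. Hence, for $0\le\chi\in C_c^\infty(\R^d)$ and $s<t$,
\[
\int(\varrho_t-\tilde\varrho_t)_+\chi\le\int(\varrho_s-\tilde\varrho_s)_+\chi+\int_s^t\!\!\int(\varrho^2-\tilde\varrho^2)_+\big(\tfrac12\Delta\chi-\nabla V\cdot\nabla\chi\big).
\]
Now $(\varrho^2-\tilde\varrho^2)_+\le M^2\rho_\infty^2$, and $\rho_\infty^2(1+|\nabla V|)\in L^1$ by \ref{A2}. The last term therefore vanishes along a sequence of rescaled cutoffs increasing to one.
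\end{proof}

\begin{cor}\label{cor:local}
Let Assumption \ref{ass:A} hold.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For every weak solution $\varrho$ of any mass and every $c\ge0$, both $\int(c\rho_\infty-\varrho_t)_+$ and $\int(\varrho_t-c\rho_\infty)_+$ are nonincreasing. In particular, a bound $\varrho_0\le M\rho_\infty$ persists for all times.
\item\label{L2} If $0\le\bar\varrho_0\le M\rho_\infty\one_{B_R}$, there is a weak solution $\bar\varrho$ of mass $\int\bar\varrho_0$ with this datum. Under \ref{B2}, $\bar\varrho_t$ vanishes outside $B_{R+1+c_Mt}$, where $c_M$ depends only on $M$ and $V$.
\end{enumerate}
\end{cor}

\begin{proof}
For \ref{L1}, apply Lemma \ref{lem:kato} with the stationary solution $c\rho_\infty$ in the first position. The two integrals differ by a constant, because the mass is conserved.

If $\varrho$ solves \eqref{eq:local}, then so does $a\varrho(at,x)$ for $a>0$. Existence in \ref{L2} thus follows from Theorem \ref{thm:CSW}. For a unit vector $e$, let $K=M\|\rho_\infty\|_{L^\infty}$ and $\tilde\varrho=K(R+1+c_Mt-x\cdot e)_+$. Then $\tilde\varrho_0\ge\bar\varrho_0$, and $\tilde\varrho$ is a local solution with source
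\[
f=\one_{\{\tilde\varrho>0\}}\big(Kc_M-K^2+2K\tilde\varrho\,e\cdot\nabla V-\tilde\varrho^2\Delta V\big).
\]
On $\{\tilde\varrho\le\bar\varrho\}$ we have $\tilde\varrho\le M\rho_\infty$, so $f\ge0$ there if $c_M$ is large. Lemma \ref{lem:kato} gives $\bar\varrho\le\tilde\varrho$, and $e$ was arbitrary.
\end{proof}

\section{Estimate on the Wasserstein distance}\label{sec:wass}

Let $m\in\PP$ be a positive density, and let $\bar\varrho\ge0$ be compactly supported with mass in $(0,1]$. We define
\[
\W(m\,|\,\bar\varrho)=\min\big\{W_2(m,\bar\varrho+\nu):\ \nu\ge0,\ \bar\varrho+\nu\in\PP\big\}.
\]
The minimum is attained, by tightness and lower semicontinuity. If $\bar\varrho$ has unit mass, it equals $W_2(m,\bar\varrho)$. For a fixed mass of $\bar\varrho$, the function $\W$ is $1$-Lipschitz with respect to $W_2$ in each argument.

Let $\nu$ be optimal and let $\sT=\nabla\psi$ be the Brenier map from $m$ to $\bar\varrho+\nu$. Set $m'=m\,\frac{\mathrm d\bar\varrho}{\mathrm d(\bar\varrho+\nu)}\circ\sT$, so that $m'\le m$ and $\sT_\#m'=\bar\varrho$. The competitor $m-m'$ has squared cost at most $\int|x-\sT|^2m'$. Optimality therefore forces
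\begin{equation}\label{eq:partial}
m'=m\ \text{ a.e.\ on }\{\sT\ne\id\},\qquad\nu=m-m'\le m.
\end{equation}
Suppose that $\bar\varrho$ has mass $1-\delta$ and that $\tilde\varrho\ge\bar\varrho$ is a probability measure. Then $W_1(\bar\varrho+\nu,\tilde\varrho)\le\int|x|\dd\nu+\int|x|\dd(\tilde\varrho-\bar\varrho)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:W1}
W_1(m,\tilde\varrho)\le\W(m\,|\,\bar\varrho)+\sqrt{\delta M_2(m)}+\sqrt{\delta M_2(\tilde\varrho)}.
\end{equation}

The next estimate is deterministic and applies to atomic solutions.

\begin{prop}[Stability]\label{prop:stab}
Let $\mu$ be a solution of \eqref{eq:mf} and let $m_t=\eta_\sigma*\mu_t$. Let $\bar\varrho$ be as in \ref{L2}, with $R\ge1$ and mass in $(0,1]$. Then $\W(t):=\W(m_t\,|\,\bar\varrho_t)$ is locally absolutely continuous, and for a.e.\ $t$
\begin{equation}\label{eq:stab1}
\frac{\mathrm d}{\mathrm dt}\W^2\le C\,\W^2+C(R+t)^2\sigma^2\big(1+\D_\sigma^2(\mu_t)\big).
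\end{equation}
If $\bar\varrho$ has unit mass, then also
\begin{equation}\label{eq:stab2}
\frac{\mathrm d}{\mathrm dt}\W^2+\frac18\|m_t\|_{L^2}^2\le C(1+\W)+C(R+t)^2\sigma^2\big(1+\D_\sigma^2(\mu_t)\big).
\end{equation}
The constant $C$ depends only on $d$, $\omega$, $V$ and $M$.
\end{prop}

\begin{proof}
We first reduce the claim to a pointwise inequality. We then estimate the pressure terms and the drift terms separately.

\step{Step 1: Differentiation.} By \eqref{eq:m}, $m$ solves a continuity equation with bounded velocity. The function $\bar\varrho$ is bounded and compactly supported on $[0,T]$, so its velocity $-(\nabla\bar\varrho+\bar\varrho\nabla V)$ is in $L^2(\bar\varrho\dd x\dd t)$. Both curves are thus absolutely continuous in $W_2$, and so $\W$ is absolutely continuous. Let $v$ and $w$ be the tangent velocities of $m$ and $\bar\varrho$, as in \ref{O1} of Appendix \ref{app:aux}.

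Fix a time at which \ref{O1} applies to both curves, $\W$ is differentiable and $\bar\varrho_t\in H^1$. Take $\sT$ and $m'$ as above, and let $\sS$ be the Brenier map from $\bar\varrho$ to $m'$. We bound $\W(t+h)$ from above by using \ref{O1} and the plan
\[
(\id+hv,\ \sT+hw\circ\sT)_\#m'+(\id+hv,\ \id)_\#(m-m').
\]
In view of \eqref{eq:partial}, this gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\W^2\le\int(x-\sT)\cdot v\,m\dd x+\int(y-\sS)\cdot w\,\bar\varrho\dd y.
\]
By \ref{O1}, we may replace $v\,m$ by $-\dv\Pi-b$, and $w\bar\varrho$ by $-\frac12\nabla\bar\varrho^2-\bar\varrho^2\nabla V$. We apply Lemma \ref{lem:ibp} to $\Pi$ and to $\frac12\bar\varrho^2\Id$, and we substitute $y=\sT(x)$ in the second integral by means of \ref{O2}. Write
\[
y=\sT(x),\quad z=x-y,\quad A=\nabla\sT(x),\quad r=\bar\varrho(y),\quad\lambda=(\det A)^{1/d}.
\]
Almost everywhere on $\{\sT=\id\}$ we have $z=0$ and $A=\Id$, so this set contributes nothing. On its complement $m'=m$. We obtain
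\begin{equation}\label{eq:I}
\frac12\frac{\mathrm d}{\mathrm dt}\W^2\le\int_{\{\sT\ne\id\}}(I_1+I_2)\dd x,
\end{equation}
where
\[
I_1=\Pi:(\Id-A)+\tfrac12mr\,\tr(\Id-A^{-1}),\qquad I_2=-z\cdot b+mr\,z\cdot\nabla V(y).
\]
At almost every point of the domain of integration, $A$ is symmetric and positive definite, and
\begin{equation}\label{eq:facts}
m=r\lambda^d,\qquad r\le M\rho_\infty(y),\qquad\jp y\le C(R+t).
\end{equation}
With $G$ from Lemma \ref{lem:comm}, we will prove that at such points
\begin{equation}\label{eq:pointwise}
I_1+I_2\le-\tfrac1{16}m^2\one_{\{\lambda\ge2\}}+Cm\min\{|z|,|z|^2\}+C(R+t)^2G^2+C\sigma^2m^2.
\end{equation}

\step{Step 2: The pressure terms.} We call a point \emph{good} if $G\le m/(16C_1)$, and \emph{bad} otherwise. Let
\[
\Phi(\lambda)=(\lambda-1)(\lambda^d-\lambda^{-1})=\frac{(\lambda-1)^2}{\lambda}\,(1+\lambda+\dots+\lambda^d).
\]
By \eqref{eq:facts}, we have $mr\Phi(\lambda)\ge m^2(\lambda-1)^2/\lambda$.

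At a good point, $Q=2\Pi/m^2$ satisfies $|Q-\Id|\le\theta:=4C_1G/m\le\frac14$. Let $\kappa=(\det Q)^{1/d}$, so that $|\kappa-1|\le\theta$. We apply $\log(1+s)\ge s-s^2$, valid for $|s|\le\frac14$, to the eigenvalues of $Q-\Id$. Together with $\kappa\ge1+\log\kappa$, this gives $\tr Q\le d(\kappa+\theta^2)$. The inequality of arithmetic and geometric means gives $Q:A\ge d\kappa\lambda$ and $\tr A^{-1}\ge d/\lambda$. Hence
\begin{align*}
I_1&\le\tfrac d2m^2\big(\kappa(1-\lambda)+\theta^2\big)+\tfrac d2mr(1-\lambda^{-1})\\
&\le-\tfrac d2mr\,\Phi(\lambda)+\tfrac d2m^2\big(\theta|\lambda-1|+\theta^2\big).
\end{align*}
Next, $\theta|\lambda-1|\le\frac{(\lambda-1)^2}{2\lambda}+\theta^2$. This is Young's inequality if $\lambda\le2$, and it follows from $\theta\le\frac14$ if $\lambda\ge2$. Therefore
\begin{equation}\label{eq:good}
I_1\le-\tfrac d4mr\,\Phi(\lambda)+CG^2\le-\tfrac18mr\,\Phi(\lambda)-\tfrac1{16}m^2\one_{\{\lambda\ge2\}}+CG^2
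\end{equation}
at good points.

At a bad point we have $m\le CG$ and $\tr\Pi\le CG^2$. Since $\Pi:A\ge0$, we get $I_1\le CG^2+\frac d2mr(1-\lambda^{-1})$. If $\lambda\le\frac12$, the last term is at most $-\frac12mr$. If $\lambda>\frac12$, then $mr\le2^dm^2\le CG^2$. In both cases, after enlarging $C$,
\begin{equation}\label{eq:bad}
I_1\le-\tfrac12mr-\tfrac1{16}m^2+CG^2.
\end{equation}

\step{Step 3: The drift terms at distant points.} By \ref{B2}, there is $C_0\ge2$ such that $|x|\ge C_0\jp y$ implies $z\cdot\nabla V(x)\ge\frac\alpha2|x|^2$ and $1\le|z|\le2|x|$. At such a point, for every $y'\in\R^d$,
\[
-z\cdot\nabla V(y')\le-\tfrac\alpha2|x|^2+2L|x||x-y'|\le C|x-y'|^2.
\]
Thus $-z\cdot b\le Cq_2\le C\sigma^2(m+G)^2$. Moreover, $r|\nabla V(y)|\le C$ by \eqref{eq:facts}, so the second term of $I_2$ is at most $Cm|z|$. Since $|z|\ge1$, estimate \eqref{eq:pointwise} follows from \eqref{eq:good} or \eqref{eq:bad}.

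\step{Step 4: The drift terms at the remaining points.} Let $|x|<C_0\jp y$ and set $a=\jp y|z|$. Then $|\nabla V(x)|+|\nabla V(y)|\le C\jp y$ and $a\le C\jp y^2\le C(R+t)^2$. Since $r\jp y^{4d+4}\le C$ by \eqref{eq:facts}, we also have
\begin{equation}\label{eq:weights}
r\,(a^2+a^{2d+2})\le C\min\{1,|z|^2\}\le C\min\{|z|,|z|^2\}.
\end{equation}
We will use that $|b-q_0\nabla V(x)|\le Lq_1$.

At a bad point, Lemma \ref{lem:comm} gives
\[
I_2\le CaG^2+Ca\,mr\le C(R+t)^2G^2+\tfrac12mr+Ca^2mr.
\]
With \eqref{eq:bad} and \eqref{eq:weights}, this proves \eqref{eq:pointwise}.

At a good point, we write
\begin{align*}
I_2={}&-z\cdot(b-q_0\nabla V(x))-(q_0-m^2)\,z\cdot\nabla V(x)\\
&-m^2z\cdot(\nabla V(x)-\nabla V(y))-m(m-r)\,z\cdot\nabla V(y).
\end{align*}
Lemma \ref{lem:comm}, Young's inequality and $|z|\le a$ yield
\begin{align*}
I_2&\le C\big(\sigma|z|m^2+amG+|z|^2m^2+am|m-r|\big)\\
&\le C\,mr\big(a^2\lambda^d+a|\lambda^d-1|\big)+CG^2+C\sigma^2m^2.
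\end{align*}
If $\lambda\le2$, then $|\lambda^d-1|^2\le C\Phi(\lambda)$. If $\lambda\ge2$, then $\lambda^{d+1}\le4\Phi(\lambda)$. In both cases, Young's inequality shows that for every $\delta>0$
\[
a^2\lambda^d+a|\lambda^d-1|\le\delta\,\Phi(\lambda)+C_\delta(a^2+a^{2d+2}).
\]
For small $\delta$, the term containing $\Phi$ is absorbed by \eqref{eq:good}. The other term is bounded by \eqref{eq:weights}. This completes the proof of \eqref{eq:pointwise}.

\step{Step 5: Integration.} We insert \eqref{eq:pointwise} in \eqref{eq:I}. We have $\int m\min\{|z|,|z|^2\}\le\min\{\W,\W^2\}$. By Lemmas \ref{lem:coercive} and \ref{lem:comm} and by \eqref{eq:mp},
\[
\|G\|_{L^2}^2+\sigma^2\|m\|_{L^2}^2\le C\sigma^2\big(1+\D_\sigma^2(\mu_t)\big).
\]
This proves \eqref{eq:stab1}. If $\bar\varrho$ has unit mass, then $m=r\lambda^d$ almost everywhere in $\R^d$, and $\lambda=1$ a.e.\ on $\{\sT=\id\}$. Hence $\int_{\{\lambda<2\}}m^2\le2^d\|\bar\varrho\|_{L^\infty}\le C$, and \eqref{eq:stab2} follows.
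\end{proof}

\section{Proof of Theorems \ref{thm:local}, \ref{thm:particles} and \ref{thm:mf}}\label{sec:proofs}

Steps 1 and 2 prove Theorem \ref{thm:local} and use only Assumption \ref{ass:A}. Steps 3 and 4 treat the particles and the mean-field equation together on bounded time intervals. Step 5 gives the uniformity in time, and Step 6 shows that the threshold is sharp.

\step{Step 1: Contraction and uniqueness.} Let $\varrho$ and $\tilde\varrho$ be weak solutions. Let $\bar\varrho$ be a solution from \ref{L2} whose datum is a bounded, compactly supported probability density. By \ref{L1}, Lemma \ref{lem:kato} applies with $\bar\varrho$ in the first position. Since the masses agree,
\[
\|\bar\varrho_t-\varrho_t\|_{L^1}=2\int(\bar\varrho_t-\varrho_t)_+\le\|\bar\varrho_0-\varrho_0\|_{L^1},
\]
and the same holds for $\tilde\varrho$. We add the two bounds and let $\bar\varrho_0\to\varrho_0$ in $L^1$ to obtain the contraction. All subsequential limits in Theorem \ref{thm:CSW} therefore coincide, and the whole family converges.

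\step{Step 2: Convergence to the target.} Let $u_t=\varrho_t/\rho_\infty$. By \eqref{eq:edi}, there are $t_j\to\infty$ with $\|\rho_\infty\nabla u_{t_j}\|_{L^2}\to0$. The sequence $u_{t_j}$ is bounded in $L^1_{\rm loc}$. By the Poincar\'e inequality on balls, a subsequence converges in $L^2_{\rm loc}$ to a constant. The entropy bound in \eqref{eq:edi} makes $u_{t_j}$ uniformly integrable with respect to $\rho_\infty$. Thus the convergence holds in $L^1(\rho_\infty)$, and the constant is one. By \ref{L1}, we get $\|\varrho_t-\rho_\infty\|_{L^1}\to0$ as $t\to\infty$.

Next, $u\log u-u+1=\int_0^1(c-u)_+\frac{\mathrm dc}c+\int_1^\infty(u-c)_+\frac{\mathrm dc}c$ for $u\ge0$. Hence
\[
\KL(\varrho_t\,\|\,\rho_\infty)=\int_0^1\!\!\int(c\rho_\infty-\varrho_t)_+\dd x\,\frac{\mathrm dc}c+\int_1^\infty\!\!\int(\varrho_t-c\rho_\infty)_+\dd x\,\frac{\mathrm dc}c.
\]
The inner integrals are nonincreasing in $t$ by \ref{L1}, and they are at most $\|\varrho_t-\rho_\infty\|_{L^1}$. Dominated convergence completes the proof of Theorem \ref{thm:local}.

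\step{Step 3: Convergence for general data.} From now on, Assumption \ref{ass:B} holds. By \eqref{eq:stab1} and Gr\"onwall's lemma,
\begin{equation}\label{eq:gronwall}
\sup_{t\le T}\W(t)^2\le C_{M,T}\big(\W(0)^2+R^2\mathcal E\big),\qquad\mathcal E:=\sigma^2\Big(1+\int_0^T\D_\sigma^2(\mu_t)\dd t\Big).
\end{equation}
Let either $\mu=\mu^N$ and $\varepsilon^2=\sigma^2+(N\sigma^d)^{-1}$, or $\mu=\varrho^\sigma$ and $\varepsilon=\sigma$. Lemma \ref{lem:diss} gives $\E\,\mathcal E\le C\varepsilon^2$ in both cases.

Suppose that $\varepsilon\to0$. Then $\E W_2^2(m_0,\varrho_0)\to0$, by the law of large numbers in the particle case. Applying \eqref{eq:gronwall} with one fixed $\bar\varrho$ of unit mass, we see that $\E\sup_{t\le T}M_2(m_t)\le C$. Also $\sup_tM_2(\varrho_t)\le C$, by \eqref{eq:edi} and \eqref{eq:moment}.

Now take $\bar\varrho_0=\min\{\varrho_0,M\rho_\infty\}\one_{B_R}$, and denote its mass by $1-\delta$. Since $\bar\varrho_0\le\varrho_0$, we have $\W(0)\le W_2(m_0,\varrho_0)$. For fixed $M$ and $R$, \eqref{eq:gronwall} thus gives $\E\sup_{t\le T}\W(t)^2\to0$. Lemma \ref{lem:kato} gives $\bar\varrho_t\le\varrho_t$, so \eqref{eq:W1} yields
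\[
\limsup_{\varepsilon\to0}\ \E\sup_{t\le T}W_1(\mu_t,\varrho_t)\le C\sqrt\delta,
\]
with $C$ independent of $M$ and $R$. As $M,R\to\infty$, we have $\delta\to0$. This proves Theorem \ref{thm:particles}(i), and also the convergence of $\varrho^\sigma$ in $W_1$, uniformly on bounded intervals.

\step{Step 4: Rates.} Suppose that $\varrho_0\le M\rho_\infty$. Take $\bar\varrho_0=\varrho_0\one_{B_R}/\int_{B_R}\varrho_0$ with $R\ge R_0$, where $R_0\ge1$ is so large that the denominator is at least $\frac12$. Then $\bar\varrho_0\le2M\rho_\infty\one_{B_R}$ and $\|\varrho_0-\bar\varrho_0\|_{L^1}\le Ce^{-cR^2}$. We couple $\varrho_t$ and $\bar\varrho_t$ by leaving their common mass in place. By \ref{L1} and Step 1, for all $t\ge0$,
\[
W_2^2(\varrho_t,\bar\varrho_t)\le2\int|x|^2|\varrho_t-\bar\varrho_t|\le2\Big(3M\int|x|^4\rho_\infty\Big)^{1/2}\|\varrho_0-\bar\varrho_0\|_{L^1}^{1/2}\le Ce^{-cR^2}.
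\]
Here $\W(t)=W_2(m_t,\bar\varrho_t)$, so \eqref{eq:gronwall} gives
\[
\E\sup_{t\le T}W_2^2(\mu_t,\varrho_t)\le C\big(\E W_2^2(\mu_0,\varrho_0)+R^2\varepsilon^2+e^{-cR^2}\big),
\]
with $C$ independent of $R$. We choose $R^2=R_0^2+\frac2c|\log\varepsilon|$. If $\varrho_0$ has compact support, we instead fix $R$ so that $\bar\varrho=\varrho$, and the last term is absent. This proves the rates in Theorem \ref{thm:mf}.

For the particles we use \cite[Theorem 1]{FG}. Since $\varrho_0$ has moments of all orders, it bounds $\E W_2^2(\mu^N_0,\varrho_0)$ by $CN^{-1/2}$ if $d\le3$, by $CN^{-1/2}\log(1+N)$ if $d=4$, and by $CN^{-2/d}$ if $d\ge5$. For every $\sigma$ we have $\varepsilon^2\ge N^{-2/(d+2)}$. The initial error is therefore at most $C\varepsilon^2$ when $d\ge2$, and Theorem \ref{thm:particles}(iii) follows.

\step{Step 5: Uniformity in time.} The relative entropy of $\varrho^\sigma_t$ is nonincreasing, by Liouville's formula and \eqref{eq:stein}. So by \eqref{eq:moment}, the second moments of $\varrho^\sigma_t$ and $\varrho_t$ are bounded uniformly in $t$ and $\sigma$. In view of Steps 2 and 3, it remains to show that $W_1(\varrho^{\sigma_j}_{t_j},\rho_\infty)\to0$ whenever $\sigma_j\to0$ and $t_j\to\infty$.

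Choose $\tau_j\le t_j$ tending to infinity so slowly that $C_{1,\tau_j}\tau_j^2\sigma_j^2\to0$, where $C_{1,\tau_j}$ is the constant in \eqref{eq:gronwall}. By Lemma \ref{lem:diss}, there are $s_j\in[t_j-\tau_j,t_j]$ such that $\mu_j:=\varrho^{\sigma_j}_{s_j}$ satisfies $\D^2_{\sigma_j}(\mu_j)\to0$. By Lemma \ref{lem:coercive} and \eqref{eq:mp}, the densities $m_j=\eta_{\sigma_j}*\mu_j$ are bounded in $H^1$. Their second moments are bounded, so they are precompact in $L^1$. Any limit point $\rho$ is also the $W_1$ limit of the corresponding $\mu_j$. Passing to the limit in distributions in $\omega_{\sigma_j}*(\nabla\mu_j+\mu_j\nabla V)$, we get $\nabla\rho+\rho\nabla V=0$. Hence $m_j\to\rho_\infty$ in $L^1$.

We now start $\bar\varrho$ at time $s_j$ from $\min\{m_j,\rho_\infty\}\one_{B_{\tau_j}}$. Its mass tends to one, and it stays below $\rho_\infty$ by \ref{L1}. Moreover, $\W(s_j)=0$. We apply \eqref{eq:gronwall} with $M=1$ and $R=T=\tau_j$. Since $\mathcal E\le\sigma_j^2(1+\KL(\varrho_0\,\|\,\rho_\infty))$, we get $\W(t_j)\to0$. Then \eqref{eq:W1} with $\tilde\varrho=\rho_\infty$ completes the proof of Theorem \ref{thm:mf}.

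\step{Step 6: Necessity of $N\sigma_N^d\to\infty$.} Passing to a subsequence, assume that $\vartheta_N:=(N\sigma_N^d)^{-1}\ge\vartheta_0>0$. Let $\varrho_0$ be the uniform density on $B_\Lambda$, with $\Lambda\ge1$. We show that self-interaction contracts the particles while the local solution stays spread out. In this step, $C$ is independent of $T$, $\Lambda$ and $N$, and $C_T$ is independent of $\Lambda$ and $N$.

We apply \eqref{eq:stab2} with $\bar\varrho_0$ uniform on $B_1$. We bound $C\W\le\W^2/T+C_T$, multiply by $e^{-t/T}$ and integrate. This gives
\[
\int_0^T\|m_t\|_{L^2}^2\dd t\le C\,\W(0)^2+C_T(1+\mathcal E).
\]
By \eqref{eq:mp} and Lemma \ref{lem:coercive}, the same bound holds for $p_t=\omega_\sigma*\mu^N_t$. We have $\W(0)^2\le C\Lambda^2$. If $N$ is so large that $\sigma_N^2\KL(\varrho_0\,\|\,\rho_\infty)\le1$, Lemma \ref{lem:diss} yields
\begin{equation}\label{eq:L2}
\E\int_0^T\|p_t\|_{L^2}^2\dd t\le C\Lambda^2+C_T(1+\vartheta_N).
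\end{equation}

Next, \eqref{eq:particles} and symmetrization give
\[
\frac{\mathrm d}{\mathrm dt}M_2(\mu^N_t)=\iint\big(\tr H_\sigma(x-y)-2k_\sigma(x-y)\,x\cdot\nabla V(y)\big)\dd\mu^N_t(x)\dd\mu^N_t(y).
\]
By \ref{B2}, we have $2x\cdot\nabla V(y)\ge\alpha|x|^2-C(1+|x-y|^2)$. In the double sum $\iint k_\sigma(x-y)|x|^2$ we keep only the diagonal, which is allowed because $k\ge0$. We bound the other terms by \eqref{eq:Gamma}. The result is
\[
\frac{\mathrm d}{\mathrm dt}M_2(\mu^N_t)\le C\|p_t\|_{L^2}^2-\alpha\,k(0)\,\vartheta_N\,M_2(\mu^N_t).
\]
We integrate in time and use \eqref{eq:L2} to obtain, for large $N$,
\begin{equation}\label{eq:upper}
\frac1T\,\E\int_0^TM_2(\mu^N_t)\dd t\le\frac{C\Lambda^2}{\vartheta_0T}+C_T\Big(1+\frac1{\vartheta_0}\Big).
\end{equation}

For the local equation, let $h_0=1/|B_\Lambda|$ and suppose that $\Lambda$ is so large that $dLh_0T\le\frac12$. The spatially constant function $h(t)=h_0/(1-dLh_0t)$ is a local solution on $[0,T]$ with source $h^2(dL-\Delta V)\ge0$. By \ref{L1} and Lemma \ref{lem:kato}, we have $\varrho_t\le2/|B_\Lambda|$ on $[0,T]$. Hence $M_2(\varrho_t)\ge c_d\Lambda^2$, where $c_d>0$ depends only on $d$.

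If \eqref{eq:conv} held, it would hold almost surely along a further subsequence. By lower semicontinuity of $M_2$ and Fatou's lemma, the right-hand side of \eqref{eq:upper} would then be at least $c_d\Lambda^2$. This is false if we first choose $T=2C/(c_d\vartheta_0)$ and then take $\Lambda$ large. Theorem \ref{thm:particles}(ii) is proved. \hfill$\Box$

\appendix

\section{Gaussian kernels and Bessel potentials}\label{app:kernels}

If $\hat\omega(\xi)=e^{-c|\xi|^2}$, then $\omega$ and $k$ are Gaussians. The function in \ref{B1} is bounded by a polynomial times $e^{-2c|\xi+\zeta|^2+c|\xi|^2}$, which is bounded in $L^2$ for $|\zeta|\le1$.

If $\hat\omega(\xi)=\jp\xi^{-s}$ with $s>\frac d2+1$, then $\omega$ and $k$ are the Bessel potentials of orders $s$ and $2s$. These $k$ are the Mat\'ern kernels of class $C^2$. Bessel potentials are positive, radially decreasing and exponentially decaying, and $\omega\in L^2$ because $s>d/2$. The function in \ref{B1} is bounded by $C\jp\xi^{1-2s+s}$, which is in $L^2$. Both families therefore satisfy \ref{A1} and \ref{B1}.

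\section{Auxiliary results}\label{app:aux}

We use the following standard facts. By scaling, they hold for measures of any fixed mass.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Let $f_t$ be a narrowly continuous curve in $\PP$ that solves $\partial_tf+\dv(fu)=0$ with $u\in L^2(\mathrm df_t\dd t)$. Then $f$ is absolutely continuous in $W_2$. Its tangent velocity $v_t$ is the orthogonal projection of $u_t$ on the closure of $\nabla C_c^\infty$ in $L^2(f_t)$, and
\[
W_2\big(f_{t+h},(\id+hv_t)_\#f_t\big)=o(h)\quad\text{for a.e.\ }t.
\]
If $\sT$ is an optimal map from $f_t$ to a measure in $\PP$, then $\id-\sT$ lies in that closure, so it has the same scalar product with $u_t$ and with $v_t$. See \cite[Theorem 8.3.1 and Propositions 8.4.5, 8.4.6, 8.5.2]{AGS}.
\item\label{O2} Let $f,g\in\PP$ be densities, and let $\sT=\nabla\psi$, with $\psi$ convex, push $f$ to $g$. Then $\sS=\nabla\psi^*$ is the optimal map from $g$ to $f$. At $f$-a.e.\ point, the Alexandrov derivative $\nabla\sT$ is symmetric and positive definite, and
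\[
\sS\circ\sT=\id,\qquad(\nabla\sS)\circ\sT=(\nabla\sT)^{-1},\qquad f=(g\circ\sT)\det\nabla\sT.
\]
See \cite[Section 4 and Appendix]{McC}.
\end{enumerate}

The last lemma is a matrix version of the weak integration by parts formula in \cite[Lemma 10.4.5]{AGS}.

\begin{lem}\label{lem:ibp}
Let $f\ge0$ be integrable with finite second moment. Let $\psi$ be convex and lower semicontinuous, with $f=0$ a.e.\ outside $\Omega=\operatorname{int}\{\psi<\infty\}$ and $\nabla\psi\in L^2(f)$. Let $P\in W^{1,1}(\R^d)$ take values in the symmetric positive semidefinite matrices. Assume that $P=0$ a.e.\ on $\{f=0\}$ and that $\dv P=fu$ with $u\in L^2(f)$. Then, with $\nabla^2\psi$ the Alexandrov Hessian, $P:\nabla^2\psi$ is integrable and
\[
-\int(x-\nabla\psi)\cdot\dv P\le\int P:(\Id-\nabla^2\psi).
\]
\end{lem}

\begin{proof}
Since $P$ and $|x||\dv P|$ are integrable, a cutoff argument gives $-\int x\cdot\dv P=\int\tr P$. It remains to show that
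\begin{equation}\label{eq:ibp}
\int P:\nabla^2\psi\le-\int\nabla\psi\cdot\dv P.
\end{equation}
Suppose first that $\psi$ is globally Lipschitz. Then its mollifications satisfy \eqref{eq:ibp} with equality. Their Hessians are nonnegative and converge a.e.\ to $\nabla^2\psi$, and their gradients are bounded and converge a.e.\ to $\nabla\psi$. Fatou's lemma and dominated convergence give \eqref{eq:ibp}.

In general, let $\psi_j(x)=\inf_y\{\psi(y)+j|x-y|\}$. For large $j$, this function is finite, convex and $j$-Lipschitz. It has the same value and gradient as $\psi$ wherever $|\nabla\psi|\le j$. Hence $|\nabla\psi_j|\le|\nabla\psi|$ a.e.\ in $\Omega$, and on each compact subset of $\Omega$ we have $\psi_j=\psi$ for large $j$. We apply \eqref{eq:ibp} to $\psi_j$ and pass to the limit, again by Fatou's lemma and dominated convergence.
\end{proof}

\end{document}
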